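\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\par\noindent\textbf{Proof}#1: }

\begin{document}

\title{Canonical representation of processes with negatively correlated increments and of free fields along curves}
\author{Claude}
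\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $L^2$-continuous process starting from zero, whose increments over disjoint intervals are non-positively correlated, has Hida--Cram\'er multiplicity at most one. In the Gaussian case it is the integral of a monotone Volterra kernel against one continuous martingale which generates its filtration. No stationarity, self-similarity or smoothness is assumed. By the same method, the free field of any transient regular Dirichlet form, explored along $d$ arbitrary continuous curves, is driven by at most $d$ martingales. This gives a Hadamard variational formula with no regularity assumption on the curves. Under a Lipschitz condition along the diagonal, the martingale of a covariance singular process can be taken to be a Brownian motion, and we bound the kernel from above and below. This applies to bifractional Brownian motion with self-similarity index at most $\frac12$. In general a singular time change cannot be avoided.
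\end{abstract}

\section{Introduction}

Martingale representation, Girsanov's theorem and the Clark--Ocone formula are statements about a filtration generated by a martingale. They can be applied to fractional Brownian motion, which is not a semimartingale unless its Hurst index $H$ equals $\frac12$, because that process has the form
\begin{equation}\label{rep}
X_t=\int_0^tK(t,s)\,dW_s,
\end{equation}
where $K$ is deterministic and $W$ is a Brownian motion with the same filtration as $X$; see \cite{NVV}. Such representations go back to L\'evy \cite{Levy} and are called \emph{canonical}. In this paper we deduce their existence, up to a time change of $W$, from the sign of the correlations alone.

Stochastic calculus for Gaussian processes has been developed along two lines.
\begin{itemize}
\item The \emph{kernel approach} takes \eqref{rep} as a hypothesis; see \cite{AMN} and, for a recent instance, \cite{HRS}.
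\item The \emph{intrinsic approach} starts from the covariance $R$. Kruk and Russo \cite{KR} carry it out for processes more singular than Brownian motion. Their central hypothesis, Assumption (D), says that disjoint increments are non-positively correlated with each other and non-negatively correlated with the terminal value. One of their motivations is that a kernel is rarely available, and they single out the kernel of bifractional Brownian motion as an open problem.
\end{itemize}
Whether the second approach really reaches more processes than the first is an instance of a classical question. Hida \cite{Hida} and Cram\'er \cite{Cramer} showed that a canonical representation needs in general several independent martingales. Their minimal number is the \emph{multiplicity}, and it can take any value, including infinity.

Multiplicity one is a fragile property. The sum of a Brownian motion and an independent Gaussian Markov process may have multiplicity two \cite{Hit73}. By Larson's theorem \cite{Larson}, the multiplicity may even change when the covariance is replaced by an equivalent quadratic form. The general criteria known to us rest on stationarity \cite{Karhunen,DM,Bessonov}, on self-similarity \cite{Yazigi}, on a Markov property \cite{Hida}, or on closeness to a process whose representation is already known \cite{Hit68,GK,CCK}.

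Our results are the following.
\begin{itemize}
\item If disjoint increments of $X$ are non-positively correlated, then $X_t=\int_0^tK(t,s)\,dM_s$ canonically, for a single process $M$ with orthogonal increments, and $K(t,s)$ is non-increasing in $t$; see Theorem \ref{main}. Hence the Malliavin derivative and the Skorohod integral of every Gaussian process fulfilling Assumption (D) are unitary images of those of a continuous martingale. Under Assumptions (C) and (D) of \cite{KR}, one can take for $M_t$ the prediction of the terminal value at time $t$.
\item The free field of a transient regular Dirichlet form, explored along $d$ continuous curves, has multiplicity at most $d$; see Theorem \ref{field}. In particular, the Green function of a bounded domain of $\R^n$ has a variation of rank one when an arbitrary curve is removed. On the line, the theorem covers a class of processes with positively correlated increments which contains the fractional case $H>\frac12$.
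\item Under Assumption (D), a Lipschitz condition along the diagonal and a non-degeneracy condition, $M$ can be replaced by a Brownian motion. We then bound $K$ on both sides in terms of $R$; see Theorem \ref{brown}. For bifractional Brownian motion with self-similarity index $\beta\le\frac12$, the kernel is of order $(t-s)^{\beta-1/2}$ near the diagonal.
\item The random midpoint displacement process fulfills Assumptions (A)--(D) of \cite{KR}, yet its filtration carries no Brownian motion; see Theorem \ref{sing}.
\end{itemize}
We do not obtain kernels in closed form, and bifractional Brownian motion with $\beta>\frac12$ is not treated. For a purely non-deterministic self-similar process, the mere existence of a kernel also follows from the Lamperti transformation \cite{Yazigi}.

The starting point is that a covariance fulfilling Assumption (D) is a Dirichlet form of jump type. For matrices, Fiedler and Pt\'ak \cite{FP} showed that non-positive off-diagonal entries are inherited by the triangular factors. This does not settle the continuous case, because every finite sequence has multiplicity one and that property can be lost in the limit. The step which does pass to the limit is an inequality for the prediction operators, Lemma \ref{cones} d), modelled on Kato's inequality \cite{Kato}. In terms of the associated Markov process, rank one corresponds to a splitting of the path at an extremum, as in the Wiener--Hopf factorization and in \cite{Millar}; our proofs do not use that process. The contrast between Theorems \ref{brown} and \ref{sing} parallels the one known for elliptic measures \cite{JK,CFK}.

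Sections \ref{s2} and \ref{s3} fix the notation and the assumptions, which are checked on examples in Section \ref{s4}. Section \ref{s5} constructs the canonical kernel. Section \ref{s6} discusses when the martingale can be chosen Brownian. Section \ref{s7} deals with free fields.

\section{Preliminaries}\label{s2}

Let $X=(X_t)_{t\in[0,T]}$ be a centered process, continuous in $L^2(\Omega)$, with $X_0=0$. It is Gaussian only when we say so. We set $R(s,t)=E(X_sX_t)$ and $V(s,t)=E(X_t-X_s)^2$, and we write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$.

Let $\cS_t$ be the linear span of the functions $1_{]0,s]}$, $s\le t$, and let $\cS=\cS_T$. For $f\in\cS$, the Paley--Wiener integral $X(f)$ is defined by linearity from $X(1_{]0,s]})=X_s$. We put
\[
\cE(f,g)=\la X(f),X(g)\ra,\qquad \cE(f)=\cE(f,f).
\]
Let $\cH_t$ be the closure of $X(\cS_t)$, let $\cH=\cH_T$, and let $P_t$ be the orthogonal projection of $\cH$ onto $\cH_t$. Since $X$ is continuous, $\cH$ is separable and $t\mapsto P_t$ is strongly left-continuous. We set $P(]a,b])=P_b-P_a$ and extend $P$ additively to finite unions of intervals. The \emph{cyclic subspace} $Z(v)$ of $v\in\cH$ is the closed span of the vectors $P_tv$.

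If $t\mapsto P_t$ is right-continuous, then $P$ extends to a projection-valued Borel measure. In that case we write $\mu_{\xi,\zeta}(B)=\la P(B)\xi,\zeta\ra$ and $\mu_\xi=\mu_{\xi,\xi}$. By the spectral theorem, $Z(v)=\{\int g\,dP\,v:\ g\in L^2(\mu_v)\}$.

\begin{df}
An \textbf{innovation} of $X$ is an $L^2$-continuous process $M$ with orthogonal increments such that, for every $t$, the closed span of $\{M_s,\ s\le t\}$ is $\cH_t$. Its \textbf{clock} is the finite non-atomic measure $m$ given by $m([0,t])=E(M_t^2)$.
\end{df}

\begin{rem}\label{clock}
Suppose that $M$ is an innovation.
\begin{enumerate}
\item Every $\xi\in\cH$ equals $\int g\,dM$ for a unique $g\in L^2(m)$. Moreover $P_s\xi=\int_0^sg\,dM$ and $\mu_\xi=g^2m$. In particular
\[
X_t=\int_0^tK(t,s)\,dM_s,\qquad \mu_{X_t}(ds)=K(t,s)^2\,m(ds),
\]
for a function $K$ vanishing when $s>t$, called the \textbf{canonical kernel}.
\item We have $m(B)=0$ if and only if $P(B)=0$, that is, if and only if $\mu_{X_t}(B)=0$ for all $t$. So the null sets of the clock depend only on $R$.
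\item If $g\in L^2(m)$ and $g>0$, then $\int_0^\cdot g\,dM$ is an innovation with clock $g^2m$ and kernel $K/g$.
\end{enumerate}
\end{rem}

\section{Basic assumptions}\label{s3}

\noindent\textbf{Assumption (N)} For $0\le a\le b\le c\le d\le T$, we have $E[(X_b-X_a)(X_d-X_c)]\le0$.
\medskip

Equivalently, $\cE(f,g)\le0$ whenever $f,g\ge0$ and $fg=0$. Applied to $f^+$ and $f^-$, this gives the first inequality below. The second follows from the first by the parallelogram identity:
\begin{equation}\label{lattice}
\cE(|f|)\le\cE(f),\qquad \cE(f\vee g)+\cE(f\wedge g)\le\cE(f)+\cE(g),\qquad f,g\in\cS.
\end{equation}
Under (N), the restriction of $-\partial^2_{s,t}R$ to the complement of the diagonal is a symmetric, non-negative, $\sigma$-finite measure, denoted by $J$. The next two assumptions are those of \cite{KR}, for a process stopped at $T$.
\medskip

\noindent\textbf{Assumption (D)} Assumption (N) holds and $\kappa(ds):=R(ds,T)$ is a non-negative measure.
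\medskip

\noindent\textbf{Assumption (C)} (used only together with (D)) If $\kappa(B)=0$, then $J(B\times[0,T])=0$.
\medskip

Under (D), expanding both sides on a subdivision adapted to $f\in\cS$ gives
\begin{equation}\label{BD}
\cE(f)=\int f^2\,d\kappa+\frac12\iint(f(s)-f(t))^2\,J(ds,dt).
\end{equation}
In particular, replacing $f$ by $(f\vee0)\wedge1$ does not increase $\cE(f)$. Moreover $R(dx,t)=\kappa(dx)+J(dx\times]t,T])$ is non-negative on $[0,t]$.

The last assumption is needed only in Section \ref{s6}.
\medskip

\noindent\textbf{Assumption (S)}
\begin{description}
\item[i)] For all $0<a<b<T$ there is $C\ge0$ such that, for $f\in\cS$ and $h\in\R$,
\begin{equation}\label{shift}
\cE(f(\cdot-h))\le e^{C|h|}\,\cE(f)\quad\text{whenever $f$ and $f(\cdot-h)$ vanish outside }]a,b].
\end{equation}
\item[ii)] For every $s\in]0,T[$ there are $t\in]s,T]$ and $k>0$ such that $R(dx,t)\ge k\,dx$ near $s$.
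\end{description}

\begin{rem}
The classes defined by (N), by (D), by (C) and (D), and by (D) and (S) are stable under independent sums. The first two are also stable under continuous increasing time changes.
\end{rem}

\section{Examples}\label{s4}

\subsection{Processes with stationary increments}\label{e1}

Let $V(s,t)=Q(|t-s|)$, where $Q$ is concave, non-decreasing and not identically zero. This includes fractional Brownian motion with $H\le\frac12$ and the logarithmic scale of \cite{KR}. We denote by $Q'$ the left derivative. For a.e.\ $x<t$,
\[
\partial_xR(x,t)=\tfrac12\big(Q'(x)+Q'(t-x)\big).
\]
This is non-negative and non-increasing in $t$, so (D) holds. So does (S), with $C=0$.

\subsection{Bifractional Brownian motion}\label{e2}

Let $H\in]0,1[$ and $\theta\in]0,1]$, with $\beta:=H\theta\le\frac12$, and let
$R(s,t)=2^{-\theta}\big((s^{2H}+t^{2H})^\theta-|t-s|^{2\beta}\big)$. For $0<x<t$,
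\begin{equation}\label{bif}
\partial_xR(x,t)=2^{1-\theta}\beta\left(x^{2H-1}(x^{2H}+t^{2H})^{\theta-1}+(t-x)^{2\beta-1}\right).
\end{equation}
This is non-increasing in $t$ and bounded below by a positive constant, which gives (D), (C) and (S) ii). If $f$ vanishes near zero, then
\[
\cE(f)=2^{1-\theta}\cE_\beta(f)+\iint f(s)f(t)\Lambda(s,t)\,ds\,dt,
\]
where $\cE_\beta$ is the form of fractional Brownian motion with index $\beta$, and $\Lambda\le0$ is smooth on $]0,\infty[^2$. Hence $V(s,t)\le2^{1-\theta}|t-s|^{2\beta}$. A shift by $h$ inside $]a,b]$ leaves the first term unchanged. It changes the second by at most a constant times $|h|\int f^2dx$, which is $O(|h|\,\cE(f))$ by \eqref{BD}. This proves (S) i).

\subsection{Fractional processes with variable coefficients}\label{e3}

Let $H<\frac12$, and let $A$ be a symmetric Borel function on $\R^2$ lying between two positive constants. The form
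\[
\cE(f)=\iint_{\R^2}(f(s)-f(t))^2A(s,t)\,|t-s|^{2H-2}\,ds\,dt
\]
defines a process which fulfills (C) and (D), and which has in general no invariance property. There are $c_1,c_2>0$ such that $V(s,t)\le c_1|t-s|^{2H}$ and $R(dx,t)\ge c_2(t-x)^{2H-1}dx$ on $]0,t[$. If $A$ is Lipschitz, then (S) holds, with $C$ independent of $a$ and $b$.

\subsection{Random midpoint displacement}\label{e4}

Let $T=1$, $0<H<\frac12$ and $q=2^{1-2H}\in]1,2[$. Let $e_I$ be the $L^2$-normalized Haar function of the dyadic interval $I\subset]0,1]$. Given independent standard Gaussian variables $\xi$ and $\xi_I$, we set
\begin{equation}\label{mid}
X_t=\xi t+\sum_I|I|^{H-\frac12}\,\xi_I\int_0^te_I(x)\,dx .
\end{equation}
For $H=\frac12$ this would be L\'evy's construction of Brownian motion. Since $q<2$, the series converges in $L^2(\Omega)$, uniformly in $t$. Writing $\bar f=\int f\,dx$, we have
\[
\cE(f)=\bar f^{\,2}+\cD(f),\qquad \cD(f):=\sum_{n\ge0}q^n\sum_{|I|=2^{-n}}\Big(\int fe_I\,dx\Big)^2 .
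\]
By Parseval's identity and a summation by parts,
\[
\cE(f)=\int f^2dx+\frac12\sum_{n\ge1}(q^n-q^{n-1})\,2^n\sum_{|I|=2^{-n}}\iint_{I\times I}(f(s)-f(t))^2\,ds\,dt .
\]
So (C) and (D) hold, $\kappa$ is Lebesgue measure, and $J$ has a density bounded by a multiple of $|t-s|^{2H-2}$. The remaining Assumptions (A) and (B) of \cite{KR} hold too, because $R(dx,t)$ has total variation at most $2R(t,t)$ and $|t-s|\,J(ds,dt)$ is a finite measure.

\section{Existence of the canonical kernel}\label{s5}

\subsection{The representation and its consequences}

\begin{thm}\label{main}
Under Assumption (N), $X$ has an innovation $M$. It can be chosen so that its clock $m$ and its kernel $K$ have the following properties.
\begin{description}
\item[i)] If a finite linear combination $\sum_ic_iR(\cdot,t_i)$ is non-decreasing on $[0,u]$, then $\sum_ic_iK(t_i,\cdot)\ge0$ $m$-a.e.\ on $[0,u]$.
\item[ii)] For every $s$, the function $t\mapsto K(t,s)$ is non-increasing and right-continuous on $]s,T]$. Under Assumption (D) it is non-negative.
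\item[iii)] Under Assumptions (C) and (D), $M_t=P_tX_T$ and $K(T,\cdot)=1$.
\end{description}
\end{thm}

\begin{cor}\label{calc}
Let $X$ be Gaussian and fulfill Assumption (N).
\begin{enumerate}
\item The completed filtration of $X$ is generated by the continuous Gaussian martingale $M$. Every square integrable functional of $X$ is a constant plus an It\^o integral with respect to $M$.
\item The operator
\[
(K^*f)(s)=f(s)K(T,s)+\int_{]s,T]}(f(t)-f(s))\,K(dt,s),\qquad f\in\cS,
\]
extends to a unitary map from the Hilbert completion of $(\cS,\cE)$ onto $L^2(m)$. The Malliavin derivatives and the divergence operators of $X$ and $M$ are related by $D^M=K^*D^X$ and $\delta^X=\delta^MK^*$, with equality of domains.
\end{enumerate}
\end{cor}

\pf{ (of Corollary \ref{calc})} The process $M$ is a Brownian motion run at the continuous deterministic time $m([0,t])$, and it has the same linear past as $X$. This gives item 1. Next, $K^*1_{]0,t]}=K(t,\cdot)$ $m$-a.e., so $X(f)=\int K^*f\,dM$. Since $X(\cS)$ is dense in $\cH$, the isometry $K^*$ extends to a unitary map. It identifies the two isonormal processes, and item 2 follows. \qed

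\subsection{Potentials and a Kato type inequality}

We suppose (N) for the rest of this section. Let $\cC_t$ be the closure of $\{X(f):f\in\cS_t,\ f\ge0\}$, and let
\[
\cP_t=\{v\in\cH_t:\ \la v,\zeta\ra\ge0\text{ for all }\zeta\in\cC_t\},\qquad \cP=\bigcup_{t\le T}\cP_t .
\]
The sets $\cC_t$ and $\cP_t$ are closed convex cones. We call the elements of $\cP$ \emph{potentials}. Clearly $P_s\cP_t\subset\cP_{s\wedge t}$. Assumption (N) says that
\begin{equation}\label{future}
-P_sX(w)\in\cP_s\quad\text{if $w\in\cS$ is non-negative and vanishes on }]0,s].
\end{equation}

\begin{lem}\label{cones}
Let $I=]a,b]\subset]0,t]$.
\begin{description}
\item[a)] $\cP_t\subset\cC_t$.
\item[b)] $P(I)\cP_t\subset\cC_t$.
\item[c)] If $w\in\cS_t$ is non-negative and vanishes on $I$, then $-P(I)X(w)\in\cC_t$.
\item[d)] For all $f\in\cS_t$ and $v\in\cP_t$,
\begin{equation}\label{kato}
\la X(f^+),v\ra\le\la X(f),P(\{f>0\})\,v\ra .
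\end{equation}
\end{description}
\end{lem}

\pf{} a) Let $v\in\cP_t$, and take $f_n\in\cS_t$ with $X(f_n)\to v$. We have $\la X(|f_n|),v\ra\ge\la X(f_n),v\ra$. Together with \eqref{lattice}, this gives $\|X(|f_n|)-v\|\le\|X(f_n)-v\|\to0$.

b) Let $f\in\cS_b$ be non-negative and let $w=f1_I$. Then $(1-P_a)X(f)=X(w)-P_aX(w)$, which belongs to $\cC_b$ by \eqref{future} and a). Hence $(1-P_a)\cC_b\subset\cC_b$. If $v\in\cP_t$, then $P_bv\in\cP_b\subset\cC_b$, and so $P(I)v=(1-P_a)P_bv\in\cC_b\subset\cC_t$.

c) Write $w=w_1+w_2$, with $w_1=w1_{]0,a]}$ and $w_2=w1_{]b,t]}$. Since $X(w_1)\in\cH_a$, we get $-P(I)X(w)=P(I)\big(-P_bX(w_2)\big)$. This belongs to $\cC_b$ by \eqref{future} and b).

d) The sets $B=\{f>0\}$ and $B'=]0,t]\setminus B$ are finite unions of intervals, and $P(B)+P(B')=P_t$. Therefore
\[
P(B)X(f)-X(f^+)=-P(B')X(f^+)-P(B)X(f^-).
\]
Since $f^+$ vanishes on $B'$ and $f^-$ vanishes on $B$, the right-hand side belongs to $\cC_t$ by c). Its scalar product with $v$ is thus non-negative. \qed

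\begin{lem}\label{total}
The set $\cP$ is total in $\cH$, and $t\mapsto P_t$ is strongly continuous.
\end{lem}

\pf{} Let $\Pi$ be the projection onto $\cP^\perp$. It commutes with every $P_t$, because $\cP$ is invariant under $P_t$. Set $Y=\Pi X_T$. By \eqref{future} we have $\Pi P_t(X_T-X_t)=0$, so $P_tY=\Pi X_t$. Consequently, for $a<b$,
\[
\la Y,X_b-X_a\ra=\la Y,\Pi(X_b-X_a)\ra=\la Y,P(]a,b])Y\ra\ge0 .
\]
Thus $Y$ belongs both to $\cP_T$ and to $\cP^\perp$, so $Y=0$. Then $\Pi X_t=0$ for all $t$, that is, $\Pi=0$.

Now fix $s<T$, and let $\Delta$ be the strong limit of the projections $P(]s,s+\eps])$ as $\eps\downarrow0$. It remains to show that $\Delta v=0$ for $v\in\cP_t$. This is obvious if $t\le s$, so let $t>s$. Take a non-negative $w\in\cS_t$, and let $w_\delta$ be obtained by setting $w$ to zero on $]s,s+\delta]$. Lemma \ref{cones} c) gives $-\Delta X(w_\delta)\in\cC_t$. Since $X$ is continuous, letting $\delta\downarrow0$ yields $\la X(w),\Delta v\ra=\la\Delta X(w),v\ra\le0$. Hence $\la\zeta,\Delta v\ra\le0$ for every $\zeta\in\cC_t$. By Lemma \ref{cones} b) we may take $\zeta=\Delta v$, and so $\Delta v=0$. \qed
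\medskip

The measures $\mu_{\xi,\zeta}$ are therefore well defined and non-atomic.

\begin{lem}\label{rank}
\begin{description}
\item[a)] Let $z\in\cP_t$, and let $\xi\in\cH_t$ be orthogonal to $Z(z)$. If $f_n\in\cS_t$ and $X(f_n)\to\xi$, then $\la X(|f_n|),z\ra\to0$.
\item[b)] If $v,v'\in\cP$ and $m$ is a finite measure dominating $\mu_v$ and $\mu_{v'}$, then
\begin{equation}\label{rankone}
\frac{d\mu_{v,v'}}{dm}=\Big(\frac{d\mu_v}{dm}\Big)^{1/2}\Big(\frac{d\mu_{v'}}{dm}\Big)^{1/2}\qquad m\text{-a.e.}
\end{equation}
\end{description}
\end{lem}

\pf{} a) The vector $P(\{f_n>0\})z$ lies in $Z(z)$, so it is orthogonal to $\xi$. By \eqref{kato},
\[
0\le\la X(f_n^+),z\ra\le\la X(f_n)-\xi,P(\{f_n>0\})z\ra\le\|X(f_n)-\xi\|\,\|z\|\longrightarrow0 .
\]
The same argument applies to $-f_n$.

b) Let $v\in\cP_t$ and $v'\in\cP_{t'}$, with $t\le t'$. Neither side of \eqref{rankone} changes if $v'$ is replaced by $P_tv'$, so we may suppose $t'=t$. Set $z=v+v'$. For $\xi$ and $f_n$ as in a),
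\[
|\la X(f_n),v\ra|\le\la X(|f_n|),v\ra\le\la X(|f_n|),z\ra\longrightarrow0,
\]
so $\la\xi,v\ra=0$. Thus $v\in Z(z)$, say $v=\int g\,dP\,z$. It follows that
\[
\mu_v=g^2\mu_z,\qquad \mu_{v'}=(1-g)^2\mu_z,\qquad \mu_{v,v'}=g(1-g)\mu_z .
\]
So the two sides of \eqref{rankone} have the same square. Finally $\mu_{v,v'}\ge0$ by Lemma \ref{cones} b). \qed
\medskip

\pf{ (of Theorem \ref{main})} Take a sequence $(v_n)$ dense in $\cP$, and numbers $\alpha_n>0$ such that $m=\sum_n\alpha_n\mu_{v_n}$ is finite. If $m(B)=0$, then $P(B)v_n=0$ for all $n$, so $P(B)=0$ by Lemma \ref{total}. Hence $m$ dominates every $\mu_\xi$. For $v\in\cP$ set $\hat v=(d\mu_v/dm)^{1/2}$. By \eqref{rankone},
\[
\la P(B)v,P(B')v'\ra=\int_{B\cap B'}\hat v\,\hat v'\,dm,\qquad v,v'\in\cP .
\]
Since $\cP$ is total, the map $P(B)v\mapsto1_B\hat v$ extends to a linear isometry $U:\cH\to L^2(m)$ such that $UP(B)=1_BU$. If $g$ is orthogonal to its range, then $g\hat v_n=0$ a.e.\ for all $n$. As $\sum_n\alpha_n\hat v_n^2=1$ a.e., we get $g=0$. So $U$ is unitary and maps $\cH_t$ onto $L^2([0,t],m)$. Therefore $M_t=U^{-1}1_{[0,t]}$ is an innovation with clock $m$ and kernel $K(t,\cdot)=UX_t$.

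i) The hypothesis means that $v=P_u\sum_ic_iX_{t_i}$ belongs to $\cP_u$. Hence $1_{[0,u]}\sum_ic_iK(t_i,\cdot)=\hat v\ge0$.

ii) For $t<t'$, the function $R(\cdot,t)-R(\cdot,t')$ is non-decreasing on $[0,t]$ by (N). So $K(t,\cdot)\ge K(t',\cdot)$ a.e.\ on $[0,t]$. Under (D), item i) also gives $K(T,\cdot)\ge0$. After a modification on one null set of values of $s$, these inequalities hold everywhere for all rational multiples $t,t'$ of $T$. For $s<t<T$ we redefine $K(t,s)$ as the limit from the right along those times. This is still a version of $UX_t$, because $X$ is continuous in $L^2$.

iii) Under (D) we have $X_T\in\cP_T$. Let $\xi\in\cH$ be orthogonal to $Z(X_T)$, and let $X(f_n)\to\xi$. Lemma \ref{rank} a) gives $\int|f_n|\,d\kappa\to0$. Along a subsequence, $f_n\to0$ $\kappa$-a.e., and then $f_n(s)-f_n(t)\to0$ $J$-a.e.\ by (C). By \eqref{BD}, these two sequences are Cauchy in $L^2(\kappa)$ and $L^2(J)$ respectively. So they tend to zero in those spaces, and $\|\xi\|^2=\lim\cE(f_n)=0$. Thus $Z(X_T)=\cH$, which means that $K(T,\cdot)>0$ $m$-a.e. We conclude by Remark \ref{clock}, item 3, with $g=K(T,\cdot)$. \qed

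\section{Brownian innovations and estimates of the kernel}\label{s6}

\subsection{Covariances which are Lipschitz along the diagonal}

\begin{thm}\label{brown}
Under Assumptions (D) and (S), $X$ has an innovation $W$ whose clock is Lebesgue measure. If $X$ is Gaussian, $W$ is a standard Brownian motion. The kernel $K$ fulfills i) and ii) of Theorem \ref{main}. Moreover, for every $t$ and a.e.\ $s<t$,
\begin{equation}\label{bounds}
e^{-Cr}\,\frac{k^2\,r}{V(s-r,s)}\ \le\ K(t,s)^2\ \le\ e^{Cr}\,\frac{V(s,s+r)}{r}.
\end{equation}
The upper bound holds whenever $0<r\le s\wedge(t-s)$ and \eqref{shift} is valid on $]s-r,s+r]$ with constant $C$. The lower bound holds if, in addition, $R(dx,t)\ge k\,dx$ on that interval, with $k>0$.
\end{thm}

\begin{rem}
For Brownian motion we can take $C=0$ and $k=1$, and both inequalities in \eqref{bounds} are equalities.
\end{rem}

\begin{cor}\label{exs}
The following estimates hold for every $t$ and a.e.\ $s<t$.
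\begin{enumerate}
\item In Section \ref{e1}, with $r=s\wedge(t-s)$, we have
$\dfrac{r\,Q'(2r)^2}{4\,Q(r)}\le K(t,s)^2\le\dfrac{Q(r)}{r}$.
\item For bifractional Brownian motion with $\beta\le\frac12$, there is $c=c(H,\theta)$ such that
\[
c^{-1}(t-s)^{\beta-\frac12}\le K(t,s)\le c\,(t-s)^{\beta-\frac12}\qquad\text{if }t-s\le s/2 .
\]
The same holds in Section \ref{e3} when $A$ is Lipschitz, with $\beta=H$ and $c=c(H,A,T)$.
\end{enumerate}
In the bifractional case, for a.e.\ $s$, the function $K(\cdot,s)$ is moreover locally Lipschitz on $]s,T]$, and $0\le-\partial_tK(t,s)\le2K(t,s)/(t-s)$ for a.e.\ $t$.
\end{cor}

\pf{ (of Corollary \ref{exs})} For item 1, take $C=0$ and $k=\frac12Q'(2r)$. For item 2, take $r=t-s$ and $k$ proportional to $r^{2\beta-1}$, and use the bounds on $V$ from Section \ref{s4}. In the bifractional case, self-similarity shows that \eqref{shift} holds on $]s/2,3s/2]$ with $C$ proportional to $1/s$, so $Cr$ is bounded.

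Finally, \eqref{bif} gives $-\partial_t\log\partial_xR(x,t)\le2/(t-x)$. So for $u<t<t'$, the function $(t'-u)^2R(\cdot,t')-(t-u)^2R(\cdot,t)$ is non-decreasing on $[0,u]$. We apply Theorem \ref{main} i) to rational multiples $u,t,t'$ of $T$ and let $u\downarrow s$. This shows that $t\mapsto(t-s)^2K(t,s)$ is non-decreasing for a.e.\ $s$. Since $K(\cdot,s)$ is non-increasing, the last assertion follows. \qed
\medskip

The theorem rests on the next lemma. Its proof combines translations with the argument that gives the strong subadditivity of capacities.

\begin{lem}\label{incr}
Suppose (D), and let $s,t,r,C,k$ be as in Theorem \ref{brown}. For $n\ge1$ and $h=r/n$, the bounds \eqref{bounds} hold with $K(t,s)^2$ replaced by $\mu_{X_t}(]s,s+h])/h$.
\end{lem}

\pf{} Write $\mu=\mu_{X_t}(]s,s+h])$, and set $a_j=s-jh$ and $u_j=s+r-jh$ for $0\le j\le n$.

1) \emph{Upper bound.} For $a\le p\le u$, let $c(a,p,u)$ be the infimum of $\cE(f)$ over the $f\in\cS$ which equal $1$ on $]p,u]$ and vanish outside $]a,u]$. By \eqref{BD} we may restrict to $0\le f\le1$. We have $c(0,p,t)=\|X_t\|^2-\|P_pX_t\|^2$, so
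\[
\mu=c(0,s,t)-c(0,s+h,t).
\]
Let $j<n$, so that $s+h\le u_j\le t$. Let $f$ and $g$, with values in $[0,1]$, be admissible for $c(a_j,s,u_j)$ and $c(0,s+h,t)$ respectively. Then $f\vee g$ is admissible for $c(0,s,t)$, and $f\wedge g$ is admissible for $c(a_j,s+h,u_j)$. Setting $c_j=c(a_j,s,u_j)$, we obtain from \eqref{lattice}, and then from \eqref{shift}, that
\[
\mu\le c_j-c(a_j,s+h,u_j)\le c_j-e^{-Ch}c_{j+1}.
\]
We multiply by $e^{-Cjh}$ and sum over $j<n$. This gives $ne^{-Cr}\mu\le c_0=V(s,s+r)$, as required.

2) \emph{Lower bound.} For $s-r\le a\le u\le s+r$, let $\phi(a,u)$ be the supremum of $2k\int f\,dx-\cE(f)$ over the non-negative $f\in\cS$ which vanish outside $]a,u]$. For such $f$ we have
\begin{equation}\label{dom}
k\int f\,dx\le\la X_t,X(f)\ra,
\end{equation}
so $\phi$ is finite. Under (D) we have $X_t\in\cP_t$. Hence, by \eqref{lattice}, for $p\le t$,
\[
\|P_pX_t\|^2=\sup\{2\la X_t,X(g)\ra-\cE(g):\ g\in\cS_p,\ g\ge0\}.
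\]
Let $f$ be admissible for $\phi(a_j,s+h)$, and let $g\in\cS_s$ be non-negative. Then $f\vee g\in\cS_{s+h}$, and $f\wedge g$ is admissible for $\phi(a_j,s)$. We apply \eqref{dom} to $f\vee g-g=f-f\wedge g$ and use \eqref{lattice}. Taking suprema, we get
\[
\phi(a_j,s+h)+\|P_sX_t\|^2\le\phi(a_j,s)+\|P_{s+h}X_t\|^2 .
\]
If $f$ is admissible for $\phi(a_{j+1},s)$, then $e^{-Ch}f(\cdot-h)$ is admissible for $\phi(a_j,s+h)$. So \eqref{shift} gives
\[
\phi(a_{j+1},s)\le e^{Ch}\phi(a_j,s+h)\le e^{Ch}\big(\phi(a_j,s)+\mu\big).
\]
Since $\phi(a_0,s)=0$, we obtain $\phi(s-r,s)\le ne^{Cr}\mu$. On the other hand, testing with multiples of $1_{]s-r,s]}$ shows that $V(s-r,s)>0$ and $\phi(s-r,s)\ge k^2r^2/V(s-r,s)$. \qed
\medskip

\pf{ (of Theorem \ref{brown})} Let $m$ be the clock given by Theorem \ref{main}. Fix $t$, an interval $[s_0,s_1]$ and $\delta>0$ such that $[s_0-\delta,s_1+\delta]\subset]0,t[$. Every $h\le\delta/2$ has a multiple $r=nh$ in $[\delta/2,\delta]$. So, by Lemma \ref{incr}, $\mu_{X_t}(]s,s+h])/h$ is bounded uniformly in such $h$ and in $s\in[s_0,s_1]$. As $\mu_{X_t}$ is non-atomic and carried by $[0,t]$, it is absolutely continuous. By Remark \ref{clock}, so is $m$.

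For a.e.\ $s$, the quotient $\mu_{X_t}(]s,s+h])/h$ converges to the density of $\mu_{X_t}$ as $h\downarrow0$. By (S) ii) and the lower bound, every point of $]0,T[$ has a neighbourhood on which this density is a.e.\ positive for a suitable $t$. Since $\mu_{X_t}\ll m$, the density of $m$ is a.e.\ positive. We define $W$ by Remark \ref{clock}, item 3, with $g=(dm/ds)^{-1/2}$. The density of $\mu_{X_t}$ is then $K(t,\cdot)^2$, and \eqref{bounds} follows from Lemma \ref{incr} as $n\to\infty$. \qed

\subsection{A singular clock}

\begin{thm}\label{sing}
The clock of the process \eqref{mid} has full support and is singular with respect to Lebesgue measure. No martingale of the filtration of $X$ is a standard Brownian motion.
\end{thm}

\pf{} By Theorem \ref{main} iii), $M_t=P_tX_1$ is an innovation. Its clock has the distribution function
\[
F(t)=\|P_tX_1\|^2=\sup_{f\in\cS_t}\big(2\bar f-\cE(f)\big),\qquad F(0)=0,\quad F(1)=1 .
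\]
Let $\rho(t)=\inf\{\cD(f):f\in\cS_t,\ \bar f=1\}$, with $\rho(0)=\infty$. By homogeneity, for $\tau>0$,
\[
\sup_{f\in\cS_t}\big(2\bar f-\bar f^{\,2}-\tau\cD(f)\big)=\frac1{1+\tau\rho(t)} .
\]
For $\tau=1$ this equals $F(t)$. For $\tau=q$ it therefore equals $\psi(F(t))$, where $\psi(y)=y/(y+q(1-y))$.

Given $f\in\cS$, set $f_i(x)=f((i+x)/2)$ for $x\in]0,1]$ and $i=0,1$. Then $\bar f=\frac12(\bar f_0+\bar f_1)$ and $\cD(f)=\frac14(\bar f_0-\bar f_1)^2+\frac q2(\cD(f_0)+\cD(f_1))$. Hence
\[
2\bar f-\cE(f)=\frac12\sum_{i=0,1}\big(2\bar f_i-\bar f_i^{\,2}-q\,\cD(f_i)\big).
\]
Maximizing separately over $f_0$ and $f_1$, we find
\begin{equation}\label{deRham}
F\Big(\frac{i+t}2\Big)=\frac{i+\psi(F(t))}2,\qquad t\in[0,1],\ i=0,1 .
\end{equation}
This is a functional equation of de Rham's type. The singularity of such functions is studied in \cite{Okamura}; here a direct argument is available.

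Iterating \eqref{deRham}, we see that for every dyadic interval $[a,a+\ell]$ there is a M\"obius map $\Psi$, strictly increasing on $[0,1]$, such that $F(a+\ell t)=\Psi(F(t))$. In particular $F$ is strictly increasing. Let $y_0,y_1,y_2,y_3$ be the values of $F(a+\ell t)$ at $t=0,\frac14,\frac12,1$. By \eqref{deRham}, $F(\frac12)=\frac12$ and $F(\frac14)=\frac1{2(1+q)}$. Since M\"obius maps preserve cross-ratios,
\[
\frac{(y_2-y_0)(y_3-y_1)}{(y_1-y_0)(y_3-y_2)}=1+2q
\]
for every dyadic interval. If $F$ had a finite non-zero derivative at some point, the left-hand side would tend to $3$ along the dyadic intervals shrinking to that point. This is impossible because $q>1$. Hence $F'=0$ a.e.

Finally, by Corollary \ref{calc}, the bracket of a square integrable martingale of the filtration is absolutely continuous with respect to $dF$. So it cannot be equal to $t$. \qed

\section{Link with free fields and Hadamard's formula}\label{s7}

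So far the covariance itself played the role of a Dirichlet form. We now consider fields whose covariance is the inverse of such a form.

Let $E$ be a locally compact separable metric space, with a Radon measure $\lambda$ of full support. In this section $(\cE,\F)$ denotes a transient regular symmetric Dirichlet form on $L^2(\lambda)$. Its extended space $\F_e$ is a Hilbert space for $\cE$, with norm denoted by $\|\cdot\|$. Its elements are taken quasi-continuous, and q.e.\ means quasi-everywhere. We use the following standard facts; see \cite[Sections 1.4, 1.5, 2.1--2.3 and 4.4]{FOT} and \cite[Sections 3.3 and 3.4]{CF}.
\begin{description}
\item[(F1)] If $f\in\F_e$, then $|f|\in\F_e$ and $\cE(|f|)\le\cE(f)$. If $f\ge0$ a.e.\ on an open set, then $f\ge0$ q.e.\ on it.
\item[(F2)] There is a function $g_0>0$ such that $\int|f|g_0\,d\lambda\le\|f\|$ for all $f\in\F_e$.
\item[(F3)] For closed $\Gamma\subset E$, the space $\F_\Gamma=\{f\in\F_e:f=0\text{ q.e.\ on }\Gamma\}$ is the closure in $\F_e$ of $\F\cap C_c(E\setminus\Gamma)$.
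\item[(F4)] For $f\in\F$, the functions $(f-\eps)^+-(f+\eps)^-$ converge to $f$ in $\F_e$ as $\eps\downarrow0$.
\end{description}
The \emph{free field} $\Phi$ is the isonormal Gaussian process over $\F_e$. Let $\Pi_\Gamma$ be the projection onto $\F_\Gamma^\perp$. The information carried by the field on $\Gamma$ is the $\sigma$-field generated by the variables $\Phi(\Pi_\Gamma f)$. A non-negative measure $\eta$ of finite energy has a potential $G\eta\in\F_e$, defined by $\cE(G\eta,f)=\int f\,d\eta$, and $\Phi(G\eta)$ is the integral of the field against $\eta$.

Let $\gamma_1,\dots,\gamma_d$ be continuous maps from $[0,T]$ into the one-point compactification of $E$. They may intersect themselves and each other, and they may fill open sets. We put
\[
\Gamma_t=E\cap\bigcup_{i=1}^d\gamma_i([0,t]),\qquad P_t=\Pi_{\Gamma_t}.
\]
By (F3), $t\mapsto P_t$ is right-continuous. We use the notation of Section \ref{s2} for this family, with $P(\{0\})=P_0$.

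\begin{thm}\label{field}
The filtration of the free field on $(\Gamma_t)$ is generated by at most $d$ independent Gaussian martingales. There are a finite measure $m$ on $[0,T]$ and a linear map $U:\F_e\to L^2(m;\R^d)$ such that
\begin{equation}\label{had}
\cE(P_tf,f')=\int_{[0,t]}Uf\cdot Uf'\,dm,\qquad f,f'\in\F_e,\ t\in[0,T].
\end{equation}
If $d=1$, then $U$ can be chosen onto and such that $UG\eta\ge0$ for every non-negative measure $\eta$ of finite energy.
\end{thm}

\begin{cor}\label{hadamard}
Let $E$ be a bounded domain of $\R^n$, let $d=1$, and let $G_t$ be the Green function of the Dirichlet Laplacian on $E\setminus\Gamma_t$. There are a finite measure $m$ and non-negative functions $p_x$, $x\in E$, such that
\[
G_s(x,y)-G_t(x,y)=\int_{]s,t]}p_x(u)\,p_y(u)\,m(du)
\]
for all $s<t$ and all distinct $x,y\in E\setminus\Gamma_t$.
\end{cor}

\begin{cor}\label{green}
Let $E=\R$ and let $\lambda$ be Lebesgue measure. Suppose that points have zero capacity and that $1_{[0,T]}\,dx$ has finite energy. Then $X_t=\Phi(G1_{[0,t]})$ has an innovation, whose kernel satisfies $0\le K(t,\cdot)\le K(t',\cdot)$ $m$-a.e.\ for $t<t'$.
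\end{cor}

\begin{rem}
\begin{enumerate}
\item For a slit growing from the boundary of a simply connected planar domain, Corollary \ref{hadamard} is the classical consequence of Loewner's equation, and $p_x(u)$ is the Poisson kernel at the tip. That formula underlies the couplings of SLE with the free field; see \cite{IK}.
\item In Corollary \ref{green}, the covariance measure $\partial^2_{s,t}R$ is the Green kernel of the form. The symmetric stable process of index $2H-1\in]0,1[$ has Green function proportional to $|t-s|^{2H-2}$, and it gives fractional Brownian motion with $H>\frac12$.
\end{enumerate}
\end{rem}

\pf{ (of Theorem \ref{field})} 1) \emph{Maximum principle.} The function $\Pi_\Gamma f$ is the unique element of least norm in $f+\F_\Gamma$. If $f\ge0$ q.e.\ on $\Gamma$, then $|\Pi_\Gamma f|$ belongs to that set too. So (F1) gives
\begin{equation}\label{mp1}
f\ge0\text{ q.e.\ on }\Gamma\quad\Longrightarrow\quad\Pi_\Gamma f\ge0 .
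\end{equation}
Let $\Gamma\subset\Gamma'$ be closed, and let $w\in\F_e$ be non-negative and vanish on $\Gamma'\setminus\Gamma$. Then $\Pi_\Gamma w-w$ vanishes q.e.\ on $\Gamma$, and it is non-negative q.e.\ on $\Gamma'\setminus\Gamma$. Applying \eqref{mp1} to this function and to $\Gamma'$, we get the analogue of Lemma \ref{cones} c):
\begin{equation}\label{mp2}
(\Pi_{\Gamma'}-\Pi_\Gamma)w\le0 .
\end{equation}

2) \emph{Choice of $d$ vectors.} By (F2) there is $v\in\F_e$ such that $\cE(v,f)=\int fg_0\,d\lambda$ for all $f$. Fix $n$, and divide $[0,T]$ into $2^n$ equal intervals $I_1=[0,t_1]$ and $I_j=]t_{j-1},t_j]$, $j\ge2$. Starting from the empty set, we add the arcs $E\cap\gamma_i(\bar I_j)$ one at a time, in the lexicographic order of $(j,i)$. Let $D^n_{j,i}$ be the increment of $\Pi_\Gamma$ at step $(j,i)$. These are mutually orthogonal projections, and $\sum_iD^n_{j,i}=P(I_j)$. The vectors $v_i^n=\sum_jD^n_{j,i}v$ have norm at most $\|v\|$. Along a subsequence, they converge weakly to vectors $v_1,\dots,v_d$ in the range of $P_T$.

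3) \emph{Kato type inequality.} Let $\F_0$ be the set of $f\in\F\cap C_c(E)$ such that $f^+$ and $f^-$ have disjoint supports. It is dense in $\F_e$ by (F3) and (F4). Let $f\in\F_0$. By uniform continuity, there is $n_0$ such that no arc of generation $n_0$ meets both supports. Let $B_i$ be the union of the intervals of generation $n_0$ whose arc under $\gamma_i$ meets the support of $f^+$.

Consider a step $(j,i)$ of generation $n\ge n_0$. If $I_j\subset B_i$, then $f^-$ vanishes on the added arc, and \eqref{mp2} gives $D^n_{j,i}f^+\le D^n_{j,i}f$. Otherwise $f^+$ vanishes on it, and $D^n_{j,i}f^+\le0$. Summing over all steps,
\[
P_Tf^+\le\sum_i\sum_{I_j\subset B_i}D^n_{j,i}f .
\]
The integral of the right-hand side against $g_0\lambda$ is $\sum_i\cE(f,P(B_i)v^n_i)$. Letting $n\to\infty$ along the subsequence, we obtain
\begin{equation}\label{kato2}
\int(P_Tf^+)\,g_0\,d\lambda\le\sum_{i=1}^d\cE\big(f,P(B_i)v_i\big).
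\end{equation}

4) \emph{The vectors $v_i$ generate.} Let $\xi=P_T\xi$ be orthogonal to $Z(v_1),\dots,Z(v_d)$. Then the right-hand side of \eqref{kato2} is at most $d\,\|f-\xi\|\,\|v\|$. The same bound holds with $f^-$ in place of $f^+$. Since $|P_Tf|\le P_Tf^++P_Tf^-$ by \eqref{mp1}, we get
\[
\int|P_Tf|\,g_0\,d\lambda\le2d\,\|f-\xi\|\,\|v\|,\qquad f\in\F_0 .
\]
Letting $f\to\xi$ and using (F2), we find $\xi=0$. So the spaces $Z(v_i)$ span the range of $P_T$.

We now replace each $v_i$, successively, by its component orthogonal to the preceding cyclic subspaces. The range of $P_T$ becomes the orthogonal sum of the $Z(v_i)$. Hence the processes $M^i_t=\Phi(P_tv_i)$ are independent Gaussian martingales which generate the filtration. Formula \eqref{had} holds with
\[
m=\sum_i\mu_{v_i},\qquad (Uf)_i=\frac{d\mu_{f,v_i}}{d\mu_{v_i}}\Big(\frac{d\mu_{v_i}}{dm}\Big)^{1/2}.
\]

5) \emph{The case $d=1$.} Here $v_1=P_Tv$, and $Uf=d\mu_{f,v}/dm$ is onto by the spectral theorem. Let $f=G\eta$. The function $(1-\Pi_\Gamma)f$ is the unique minimizer of $\cE(w)-2\int w\,d\eta$ over $\F_\Gamma$, so it is non-negative by (F1). Taking $\Gamma=\emptyset$ and $\Gamma=\Gamma_s$ and using \eqref{mp1}, we get $P_0f\ge0$ and $P(]s,t])f=P_t(1-P_s)f\ge0$. Integrating against $g_0\lambda$ gives $\mu_{f,v}\ge0$. \qed
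\medskip

\pf{ (of Corollary \ref{hadamard})} We apply the theorem to the Dirichlet integral on $H^1_0(E)$, for which $(1-P_t)G\eta=G_t\eta$. For $x\notin\Gamma_t$, let $\eta_x$ be the uniform probability on a closed ball centered at $x$ and contained in $E\setminus\Gamma_t$. Changing the radius modifies $G\eta_x$ only inside the larger ball, so it does not affect $P_tG\eta_x$. Hence $p_x=UG\eta_x\ge0$ is consistently defined on each $[0,t]$ such that $x\notin\Gamma_t$. By \eqref{had},
\[
\iint(G_s-G_t)\,d\eta_x\,d\eta_y=\int_{]s,t]}p_x\,p_y\,dm .
\]
The function $G_s-G_t$ extends harmonically in each variable to $E\setminus\Gamma_t$, so the result follows from the mean value property. \qed
\medskip

\pf{ (of Corollary \ref{green})} We have $V(s,t)\le\int_s^tG1_{[0,T]}\,dx$, so $X$ is continuous in $L^2$. Take $d=1$ and $\gamma_1(t)=t$. A function of $\F_e$ is orthogonal to all $G1_{[0,s]}$, $s\le t$, if and only if it vanishes a.e.\ on $[0,t]$. By (F1), and since points have zero capacity, this means that it belongs to $\F_{[0,t]}$. So $\cH_t$ is the image under $\Phi$ of the range of $P_t$. In particular $P_0=0$ and $t\mapsto P_t$ is also left-continuous. Thus $M^1$ is an innovation, with kernel $K(t,\cdot)=UG1_{[0,t]}$. The inequalities follow from $UG1_{]t,t']}\ge0$. \qed

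\begin{thebibliography}{99}
\small
\bibitem{AMN} E. Al\`os, O. Mazet, D. Nualart, Stochastic calculus with respect to Gaussian processes. \emph{Ann. Probab.} 29 (2001).
\bibitem{Bessonov} R. V. Bessonov, Wiener--Hopf operators admit triangular factorization. arXiv:1805.08115.
\bibitem{CFK} L. Caffarelli, E. Fabes, C. Kenig, Completely singular elliptic-harmonic measures. \emph{Indiana Univ. Math. J.} 30 (1981).
\bibitem{CCK} C. Cai, P. Chigansky, M. Kleptsyna, Mixed Gaussian processes: a filtering approach. \emph{Ann. Probab.} 44 (2016).
\bibitem{CF} Z.-Q. Chen, M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press, 2012.
\bibitem{Cramer} H. Cram\'er, Stochastic processes as curves in Hilbert space. \emph{Theory Probab. Appl.} 9 (1964).
\bibitem{DM} H. Dym, H. P. McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}. Academic Press, 1976.
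\bibitem{FP} M. Fiedler, V. Pt\'ak, On matrices with non-positive off-diagonal elements and positive principal minors. \emph{Czechoslovak Math. J.} 12 (1962).
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{GK} I. C. Gohberg, M. G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}. AMS, 1970.
\bibitem{Hida} T. Hida, Canonical representations of Gaussian processes and their applications. \emph{Mem. Coll. Sci. Univ. Kyoto} 33 (1960).
\bibitem{Hit68} M. Hitsuda, Representation of Gaussian processes equivalent to Wiener process. \emph{Osaka J. Math.} 5 (1968).
\bibitem{Hit73} M. Hitsuda, Multiplicity of some classes of Gaussian processes. \emph{Nagoya Math. J.} 52 (1973).
\bibitem{HRS} K. Hu, K. Ramanan, W. Salkeld, A mimicking theorem for processes driven by fractional Brownian motion. arXiv:2405.08803.
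\bibitem{IK} K. Izyurov, K. Kyt\"ol\"a, Hadamard's formula and couplings of SLEs with free field. \emph{Probab. Theory Related Fields} 155 (2013).
\bibitem{JK} D. Jerison, C. Kenig, The Dirichlet problem in non-smooth domains. \emph{Ann. of Math.} 113 (1981).
\bibitem{Karhunen} K. Karhunen, \"Uber die Struktur station\"arer zuf\"alliger Funktionen. \emph{Ark. Mat.} 1 (1950).
\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials. \emph{Israel J. Math.} 13 (1972).
\bibitem{KR} I. Kruk, F. Russo, Malliavin--Skorohod calculus and Paley--Wiener integral for covariance singular processes. arXiv preprint, November 2010.
\bibitem{Larson} D. R. Larson, Nest algebras and similarity transformations. \emph{Ann. of Math.} 121 (1985).
\bibitem{Levy} P. L\'evy, A special problem of Brownian motion, and a general theory of Gaussian random functions. \emph{Proc. Third Berkeley Symp.}, vol. 2, 1956.
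\bibitem{Millar} P. W. Millar, A path decomposition for Markov processes. \emph{Ann. Probab.} 6 (1978).
\bibitem{NVV} I. Norros, E. Valkeila, J. Virtamo, An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. \emph{Bernoulli} 5 (1999).
\bibitem{Okamura} K. Okamura, Singularity results for functional equations driven by linear fractional transformations. \emph{J. Theoret. Probab.} 27 (2014).
\bibitem{Yazigi} A. Yazigi, Representation of self-similar Gaussian processes. arXiv:1401.3236.
\end{thebibliography}

\end{document}
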